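\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\curl}{curl}

\title{The exact asymptotic lifespan for the\\ compressible Euler equations with damping\\ via a Hopf--Lax inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study small, compactly supported perturbations of a constant state for the isentropic Euler system in dimension $n\in\{2,3\}$, with friction coefficient $\mu(1+t)^{-\lambda}$. Under two positivity conditions on the data, Lai and Schiavone bounded the lifespan from above and conjectured that their bounds are optimal. In the same range of $\lambda$ and $\mu$, we prove that every nonzero perturbation blows up when its amplitude is small, whatever its sign and vorticity. Unless the perturbation is a divergence-free velocity at constant density, the upper bound holds with an explicit constant given by a radiation field. For irrotational data we prove the matching lower bound, and so obtain the limit of the rescaled lifespan with no symmetry or nondegeneracy assumption. The main new tool is a family of test functions which carries one half of the Hopf--Lax formula over from Burgers' equation to the Euler system.

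\medskip\noindent
\emph{Keywords:} compressible Euler equations, time dependent damping, blow-up, lifespan, radiation field.

\noindent\emph{2020 MSC:} 35Q31, 35L65, 35L72, 35B44.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\rho_t+\nabla\cdot(\rho u)=0,\\
&(\rho u)_t+\nabla\cdot(\rho u\otimes u)+\nabla p+d(t)\rho u=0,\\
&\rho(0,x)=1+\e\rho_0(x),\qquad u(0,x)=\e u_0(x),
\end{aligned}
\right.
\end{equation}
for the density $\rho$ and the velocity $u$ of a gas in $\R^n$, $n\in\{2,3\}$. The pressure and the friction coefficient are
\[
p=\frac{\rho^\gamma}{\gamma},\quad \gamma>1,
\qquad\qquad
d(t)=\frac{\mu}{(1+t)^\lambda},\quad \mu\ge0,\ \lambda\ge1.
\]
Throughout, $\rho_0$ and $u_0$ are fixed smooth functions supported in $\{|x|\le1\}$, and $\e>0$ is small. The \emph{lifespan} $T_\e$ is the supremum of the times up to which \eqref{main} has a $C^1$ solution. We want to determine its behavior as $\e\to0$.

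\subsection{The undamped case}

For $\mu=0$, finite time blow-up was proved by Sideris \cite{Sid85} for $n=3$ and by Rammaha \cite{Ram} for $n=2$. Their method rests on convexity and finite speed of propagation, and it requires certain averages of the data to be positive. The same is true of the bound $T_\e\le\exp(C/\e)$ in three dimensions, found by Jin and Zhou \cite{JZ} for $\gamma=2$ and by Lai and Schiavone \cite{LS} for all $\gamma>1$, and of its recent counterpart for weak solutions in \cite{Sid26}.

An irrotational flow is governed by a quasilinear wave equation. For such equations John \cite{John} and H\"ormander \cite[Section 6.5]{Hor} bounded $\liminf\e\sqrt{T_\e}$ (for $n=2$) and $\liminf\e\log T_\e$ (for $n=3$) from below by the breaking time of a Burgers equation, whose datum comes from the Friedlander radiation field. Alinhac \cite{Ali99} showed that this bound is attained when the radiation field satisfies a nondegeneracy condition; he had earlier found $\lim\e^2T_\e$ for rotationally invariant plane flows \cite{Ali93}. The geometry of three-dimensional shock formation was described by Christodoulou \cite{Chr} and by Christodoulou and Miao \cite{CM}.

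Building on \cite{CM}, Klainerman, Wang, Yang and Yu \cite{KWYY} recently proved that, for $n=3$, the John--Hörmander bound is attained by all nonzero irrotational data, and that a shock forms. They conjecture that blow-up is equally inevitable in two dimensions, and also for flows with vorticity and entropy, a case on which they announce work in progress.

\subsection{The damped case}

In one dimension the order of magnitude of $T_\e$ was determined by Sugiyama \cite{Sug}. For $n\in\{2,3\}$, Hou and Yin \cite{HY} and Hou, Witt and Yin \cite{HWY} proved that small irrotational solutions are global if $\lambda=1$ and $\mu>3-n$. They also found data that blow up in the remaining range, which we write as
\begin{equation}\label{range}
n\in\{2,3\},\ \lambda>1,\ \mu\ge0,
\qquad\text{or}\qquad
n=2,\ \lambda=1,\ 0<\mu\le1.
\end{equation}
The undamped system belongs to the first alternative. Shock formation from short pulse data was studied by Chen \cite{Chen}.

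Our starting point is the work of Lai and Schiavone \cite{LS}. With $\varphi(x)=\int_{\Sp}e^{x\cdot\xi}\dd\xi$, they assume
\begin{equation}\label{positivity}
\int\rho_0\varphi\dd x>0,\qquad \int u_0\cdot\nabla\varphi\dd x>0,
\end{equation}
and prove that
\begin{equation}\label{LSbound}
T_\e\le
\begin{cases}
C\e^{-2}&\text{if $n=2$, $\lambda>1$,}\\
C\e^{-2/(1-\mu)}&\text{if $n=2$, $\lambda=1$, $\mu<1$,}\\
\exp(C/\e)&\text{if $n=2$, $\lambda=\mu=1$, or $n=3$, $\lambda>1$.}
\end{cases}
\end{equation}
They conjecture that these orders are optimal. Cai, Lai and Su \cite{CLS} confirmed this for $n=2$, $\lambda=1$ and irrotational data, by proving lower bounds of the same form with an unspecified constant. For $\mu>0$ we know of no result that gives blow-up for general small data, or that identifies the constants in \eqref{LSbound}.

\section{Aims and results}

We remove the assumption \eqref{positivity} and find the exact constants in \eqref{LSbound}. All cases are treated together by means of the functions
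\[
m(t):=\exp\int_0^td(s)\dd s,\qquad
\Lambda(t):=\int_0^t(1+s)^{-\kappa}m(s)^{-1/2}\dd s,\qquad \kappa:=\frac{n-1}2.
\]
Note that $\Lambda(\infty)=\infty$ in the range \eqref{range}. Let $(\theta,v)$ solve the linearized problem
\begin{equation}\label{linear}
\theta_t+\nabla\cdot v=0,\qquad v_t+\nabla\theta+d(t)v=0,\qquad (\theta,v)|_{t=0}=(\rho_0,u_0).
\end{equation}
We shall see in Section \ref{sec:linear} that the \emph{radiation field}
\[
F(\sigma,\omega):=\lim_{t\to\infty}t^\kappa m(t)^{1/2}\,\theta\big(t,(t+\sigma)\omega\big),\qquad (\sigma,\omega)\in\R\times\Sp,
\]
exists and is smooth. We define $\tau_*$ by
\begin{equation}\label{taustar}
\frac1{\tau_*}:=\beta\sup_{\R\times\Sp}(-\partial_\sigma F),\qquad \beta:=\frac{\gamma+1}2.
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{range}, and suppose that $\rho_0$ and $\nabla\cdot u_0$ are not both identically zero. Then $0<\tau_*<\infty$ and
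\[
\limsup_{\e\to0}\e\Lambda(T_\e)\le\tau_*.
\]
In particular, \eqref{LSbound} holds for small $\e$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{range}, and suppose that $(\rho_0,u_0)\not\equiv0$ and $\curl u_0=0$. Then $\lim_{\e\to0}\e\Lambda(T_\e)=\tau_*$. Explicitly,
\[
\begin{aligned}
\e^2T_\e&\to\tfrac14e^{\frac{\mu}{\lambda-1}}\tau_*^2&&\text{if $n=2$, $\lambda>1$,}\\
\e^{\frac2{1-\mu}}T_\e&\to\big(\tfrac{1-\mu}2\tau_*\big)^{\frac2{1-\mu}}&&\text{if $n=2$, $\lambda=1$, $\mu<1$,}\\
\e\log T_\e&\to\tau_*&&\text{if $n=2$, $\lambda=\mu=1$,}\\
\e\log T_\e&\to e^{\frac{\mu}{2(\lambda-1)}}\tau_*&&\text{if $n=3$, $\lambda>1$.}
\end{aligned}
\]
\end{theorem}

The data left out of Theorem \ref{thm1} have $F\equiv0$, but they blow up as well.

\begin{theorem}\label{thm3}
Assume \eqref{range}, and suppose that $\rho_0\equiv0$, $\nabla\cdot u_0\equiv0$ and $u_0\not\equiv0$. Then $\Lambda(T_\e)\le C\e^{-2}$ for small $\e$. Consequently, for every $(\rho_0,u_0)\not\equiv0$ one has $T_\e<\infty$ for all sufficiently small $\e$.
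\end{theorem}

\begin{remark}[\emph{Comparison with known results}]
Condition \eqref{positivity} forces $\rho_0\not\equiv0$, so Theorem \ref{thm1} contains the two theorems of \cite{LS} for $n\in\{2,3\}$. Theorem \ref{thm2} proves the conjecture of \cite{LS} for irrotational data in the whole range \eqref{range}, and replaces the lower bound of \cite{CLS} by a limit. For $\mu=0$, the lower bound in Theorem \ref{thm2} is that of John and H\"ormander, and the limit for $n=3$ is that of \cite{KWYY}. For $\mu=0$ and $n=2$, the limit appears to be new for general irrotational data. Theorems \ref{thm1} and \ref{thm3} allow arbitrary vorticity.
\end{remark}

\begin{remark}[\emph{About the method}]
Near the sound front the solution follows Burgers' equation in the slow time $\tau=\e\Lambda(t)$, as in \cite{John,Hor}. We justify this ahead of a chosen characteristic, for as long as the Burgers solution is smooth there, which may be beyond $\tau_*$. As in \cite{Chr}, the vorticity does not reach such an exterior region.

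Next we use convexity, in the tradition of \cite{Sid85,LS}, but with test functions localized in angle and moving at an adjustable speed. They show that the mass ahead of any point is at least the value prescribed by the Hopf--Lax formula \cite{Lax}. Only the physical energy is needed for this inequality. After time $\tau_*$ it contradicts the exterior description, because the shock of the Hopf--Lax solution overtakes characteristics that have not yet focused.
\end{remark}

\begin{remark}[\emph{Dependence on $\gamma$}]
The field $F$ does not depend on $\gamma$. The adiabatic index therefore enters only through the factor $2/(\gamma+1)$ in $\tau_*$.
\end{remark}

\begin{remark}[\emph{What is not proved}]
The argument does not describe the singularity. When $\curl u_0\ne0$ we obtain only upper bounds, and we do not exclude an earlier breakdown in the region occupied by the vorticity.
\end{remark}

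\begin{notations}
We write $r=|x|$, $\omega=x/r$, $\sigma=r-t$, $\partial=(\partial_0,\dots,\partial_n)=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$, $\jap{\sigma}=(1+\sigma^2)^{1/2}$ and $\dot f=f_t+u\cdot\nabla f$. The gradient and Laplacian of $\Sp$ are $\nabla_\omega$ and $\Delta_\omega$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ do not depend on $\e$ or on time. They depend on a bootstrap constant $K$ only when we write $O_K$ or $C_K$. Finally,
\[
\nu:=\e\Lambda'(t),\qquad q_\pm:=\pm\frac{d'}2-\frac{d^2}4,\qquad \bar q:=\mu(1+t)^{-1-\lambda}.
\]
\end{notations}

\section{Local existence, energy, reformulation}\label{sec:prelim}

From now on \eqref{range} is in force. For $t\ge1$ it gives
\begin{equation}\label{weights}
1\le m\lesssim t,\qquad t^{-1}\lesssim\Lambda'\le1,\qquad t\Lambda'\le\Lambda\lesssim t^{1/2},\qquad |\Lambda^{(j+1)}|\lesssim t^{-j}\Lambda'.
\end{equation}
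In particular, $\nu=O(t^{-1})$ and $\nu'=O(t^{-2})$ as long as $\e\Lambda(t)$ stays bounded.

\subsection{Local theory and the physical energy}

We use the standard theory of symmetric hyperbolic systems \cite[Chapter 2]{Majda}; see also \cite{STW,CLS}. On $[0,T_\e)$ the solution is smooth, $\rho>0$, and $(\rho-1,u)$ vanishes for $\sigma\ge1$. It can be continued as long as its $C^1$ norm stays bounded and $\rho$ stays away from zero. For each fixed $t_0$ we have $T_\e>t_0$ for small $\e$, and
\begin{equation}\label{shorttime}
\e^{-1}(\rho-1,u)\to(\theta,v)\quad\text{in }C^\infty([0,t_0]\times\R^n)\quad\text{as }\e\to0.
\end{equation}
Along each particle path, $\curl u$ solves a linear homogeneous ordinary differential equation.

As in \cite{LS}, put $R(z):=\frac{(1+z)^\gamma-1}{\gamma}-z$ for $z\ge-1$. This function is convex and nonnegative, with $R(z)\approx z^2$ on bounded sets and $R(z)\gtrsim z$ for $z\ge1$. With $\gamma'=\gamma/(\gamma-1)$, its Legendre transform is
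\begin{equation}\label{legendre}
\sup_{z\ge-1}\big(az-R(z)\big)=\frac{(1+a)^{\gamma'}-1}{\gamma'}-a=\frac{a^2}{2(\gamma-1)}+O(|a|^3),\qquad |a|\le\tfrac12.
\end{equation}
The energy identity for \eqref{main} yields, for all $t<T_\e$,
\begin{equation}\label{energy}
\int\Big(\frac{\rho|u|^2}2+\frac{R(\rho-1)}{\gamma-1}\Big)\dd x+\int_0^td(s)\int\rho|u|^2\dd x\dd s\lesssim\e^2.
\end{equation}

\subsection{Vector fields}

Let $\Omega$ denote the rotations $x_i\partial_j-x_j\partial_i$, and let $\Gamma$ be the family formed by $\nabla$ and $\Omega$. Let $Z$ be Klainerman's family, formed by $\partial$, $\Omega$, $t\partial_t+r\partial_r$ and the fields $t\partial_i+x_i\partial_t$. The commutator of any of these with $\partial_i$ is a constant linear combination of the components of $\partial$. We need the Klainerman--Sobolev inequality and its pointwise companion \cite{Kla}, \cite[Chapter 6]{Hor}:
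\begin{equation}\label{KS}
(1+t)^\kappa\jap\sigma^{1/2}|f|\lesssim\sum_{|\alpha|\le2}\n{Z^\alpha f(t)}_{L^2},
\qquad
\jap\sigma^j|\partial^jf|\lesssim\sum_{|\alpha|\le j}|Z^\alpha f|.
\end{equation}
For $r\le1+t$ we have $|Z^\alpha m^{-1/2}|\lesssim m^{-1/2}$, $|Z^\alpha d|\lesssim(1+t)^{-1}$ and $|Z^\alpha q_\pm|\lesssim\bar q$. Hence, if $q\in\{q_+,q_-\}$ and $(\Box+q)w=f$, then in that region
\begin{equation}\label{commuted}
(\Box+q)Z^\alpha w=Z^\alpha f+\sum_{|\alpha'|<|\alpha|}\big(c_{\alpha\alpha'}Z^{\alpha'}f+O(\bar q)Z^{\alpha'}w\big)
\end{equation}
with constants $c_{\alpha\alpha'}$. The fields $\Gamma$ commute with $\Box+q$.

Suppose that $D\subset\{x:\sigma\ge-L\}$ contains the outward ray from each of its points, and that $f=0$ for $\sigma\ge1$. Integration along rays gives
\begin{equation}\label{poincare}
\n f_{L^j(D)}\le(1+L)\n{\partial_rf}_{L^j(D)},\qquad j\in\{2,\infty\}.
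\end{equation}
The choice $L=t$ is always allowed. We also record the identities
\begin{gather}
r^\kappa\Box w=\Big(\partial_t^2-\partial_r^2-\frac{\Delta_\omega-\kappa(\kappa-1)}{r^2}\Big)(r^\kappa w),\label{polar}\\
\Box+q_\pm=\big(\partial_t\mp\tfrac d2\big)\big(\partial_t\pm\tfrac d2\big)-\Delta.\label{factor}
\end{gather}

\subsection{The wave equation for the potential}

For $x\neq0$ define
\[
\phi(t,r\omega):=-\int_r^\infty u(t,s\omega)\cdot\omega\dd s,\qquad \psi:=m^{1/2}\phi.
\]
We consider domains $D_t$ of two kinds. Either $D_t=\R^n$, or $D_t=\{\Theta(t,\cdot)\ge0\}$, where $r-\Theta$ is a smooth positive function of $(t,\omega)$. Suppose that $\curl u=0$ in $D_t$ during some time interval. Then $u=\nabla\phi$ in $D_t$, and in the first case $\phi$ is smooth also at the origin.

Let $c=\rho^{(\gamma-1)/2}$ be the sound speed and $h=(c^2-1)/(\gamma-1)$ the enthalpy. The system \eqref{main} reads $\dot h+c^2\nabla\cdot u=0$ and $\dot u+\nabla h+d(t)u=0$. Integrating the second equation along rays, we obtain Bernoulli's law
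\begin{equation}\label{bernoulli}
h=-\phi_t-d(t)\phi-\tfrac12|u|^2=-m^{-1/2}\big(\psi_t+\tfrac d2\psi\big)-\tfrac12|u|^2.
\end{equation}
The first equation then becomes
\begin{equation}\label{wave}
(\Box+q_+)\psi=\cN:=(c^2-1)\Delta\psi-2u\cdot\nabla\psi_t-\nabla^2\psi(u,u).
\end{equation}
Thus $\cN=G^{ij}\partial_i\partial_j\psi$, summed over $0\le i\le n$ and $1\le j\le n$, where the $G^{ij}$ are polynomials of degree at most two, without constant term, in $m^{-1/2}\partial\psi$ and $m^{-1/2}d(t)\psi$.

Let $Y$ be the family $Z$ if $D_t=\R^n$, and the family $\Gamma$ otherwise. Set
\begin{equation}\label{EB}
E(t):=\sum_{|\alpha|\le6}\n{\partial Y^\alpha\psi}_{L^2(D_t)},\qquad
B(t):=m^{-1/2}\sum_{|\alpha|\le3}\n{\partial Y^\alpha\psi}_{L^\infty(D_t)}.
\end{equation}

\begin{lemma}\label{lem:energy}
There are $b_0,C_0>0$, depending only on $n,\gamma,\lambda,\mu$, with the following property. Suppose that, for $t_0\le t\le T$, we have $\curl u=0$ in $D_t$ and $B(t)\le b_0$. For domains of the second kind, suppose also that
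\begin{equation}\label{outflow}
\dot\Theta+c|\nabla\Theta|\le0\quad\text{on }\partial D_t.
\end{equation}
Then, for $t_0\le t\le T$,
\[
E(t)\le C_0E(t_0)+C_0\int_{t_0}^t\Big(BE+\bar q\sum_{|\alpha|\le6}\n{Y^\alpha\psi}_{L^2(D_s)}\Big)\dd s.
\]
\end{lemma}

\begin{proof}
Put $|\psi|_j:=\sum_{|\alpha|\le j}\big(|\partial Y^\alpha\psi|+(1+t)^{-1}|Y^\alpha\psi|\big)$. By \eqref{poincare}, $m^{-1/2}|\psi|_3\lesssim B$ in $D_t$, and the $L^2(D_t)$ norm of $|\psi|_6$ is $O(E)$. For $|\alpha|\le6$, Leibniz' rule gives
\begin{equation}\label{leibniz}
|Y^\alpha\cN-G^{ij}\partial_i\partial_jY^\alpha\psi|+\sum_{|\alpha'|\le5}|Y^{\alpha'}\cN|\lesssim m^{-1/2}|\psi|_3|\psi|_6.
\end{equation}
Indeed, each term has two or three factors bounded by quantities $|\psi|_j$ with $j\le6$. The indices add up to at most $7$, so at most one of them exceeds $3$. With $P:=\Box-G^{ij}\partial_i\partial_j$, we deduce from \eqref{commuted} that
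\[
\n{PY^\alpha\psi}_{L^2(D_t)}\lesssim BE+\bar q\sum_{|\alpha'|\le6}\n{Y^{\alpha'}\psi}_{L^2(D_t)}.
\]

For any smooth $f$ we have $Pf=\ddot f-c^2\Delta f-\dot u\cdot\nabla f$. Moreover $|\dot u|+|\dot c|+|\nabla u|+|\nabla c|\lesssim B$, by \eqref{bernoulli} and the equations. If $b_0$ is small, the density $\mathsf e:=\frac12(\dot f^2+c^2|\nabla f|^2)$ is comparable to $|\partial f|^2$, and
\[
\partial_t\mathsf e+\nabla\cdot(\mathsf eu-c^2\dot f\nabla f)=\dot f\,Pf+O(B|\partial f|^2).
\]
Since $|c^2\dot f\nabla f|\le c\,\mathsf e$, the boundary term in $\frac{\mathrm d}{\mathrm dt}\int_{D_t}\mathsf e\dd x$ is at most $\int_{\partial D_t}\mathsf e\,(\dot\Theta+c|\nabla\Theta|)|\nabla\Theta|^{-1}\le0$. We take $f=Y^\alpha\psi$, sum over $\alpha$, and integrate the resulting inequality for the square root of the energy.
\end{proof}

\section{Some facts about the radiation field}\label{sec:linear}

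When $\lambda=1$, the bound \eqref{poincare} just fails to make the terms containing $\bar q$ integrable in time. The next lemma supplies the missing decay. Its proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:low}
Let $q\in\{q_+,q_-\}$, $N\ge0$ and $\delta>0$. Let $w$ be a smooth solution of $(\Box+q)w=f$ on $[0,T]\times\R^n$ which vanishes for $\sigma\ge1$. Suppose that for all $|\alpha|\le N$ we have $\n{Z^\alpha w(0)}_{L^2}+\n{\partial Z^\alpha w(0)}_{L^2}\le\delta$ and
\[
Z^\alpha f=f_\alpha+\nabla\cdot g_\alpha,\qquad
\n{f_\alpha(t)}_{L^1}+\n{f_\alpha(t)}_{L^2}+\n{g_\alpha(t)}_{L^2}\le\delta\,m(t)^{-1/2}.
\]
Then, with $C,\eta_0>0$ depending only on $N,n,\lambda,\mu$,
\[
\bar q(t)\sum_{|\alpha|\le N}\n{Z^\alpha w(t)}_{L^2}\le C(1+t)^{-1-\eta_0}\Big(\delta+\sum_{|\alpha|\le N}\n{\partial Z^\alpha w(t)}_{L^2}\Big).
\]
\end{lemma}

In the rest of this section, a limit as $t\to\infty$ is a limit of functions of $(\sigma,\omega)$, uniform with all derivatives on $\{\sigma\ge-M\}$ for every $M$.

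\begin{lemma}\label{lem:rad}
Let $q\in\{q_+,q_-\}$, and let $w$ solve $(\Box+q)w=0$ with smooth data supported in the unit ball. There is a smooth function $w^\infty(\sigma,\omega)$, vanishing for $\sigma\ge1$, such that
\[
r^\kappa w\to w^\infty,\qquad r^\kappa\partial w\to(-1,\omega)\,\partial_\sigma w^\infty,\qquad
|\partial_\sigma^{j+1}\Omega^\alpha w^\infty|\lesssim\jap\sigma^{-j-1/2}\quad\text{for all }j,\alpha.
\]
If $w^\infty\equiv0$, then $w\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{commuted}, Lemma \ref{lem:low}, the energy inequality for $\Box$ and Gronwall's lemma, every norm $\n{\partial Z^\alpha w(t)}_{L^2}$ is bounded in time. Then \eqref{KS} gives
\begin{equation}\label{lindecay}
|\partial^{j+1}Z^\alpha w|\lesssim(1+t)^{-\kappa}\jap\sigma^{-j-1/2}.
\end{equation}
By \eqref{poincare}, the function $r^\kappa w$ and all its derivatives along $\partial_t,\partial_r,\Omega$ are therefore bounded for $\sigma\ge-M$ and large $t$. By \eqref{polar}, $(\partial_t-\partial_r)(\partial_t+\partial_r)(r^\kappa w)=O(t^{-2})$ there, with all such derivatives. We integrate along incoming rays from the front $\sigma=1$, over a length bounded in terms of $M$, and find $(\partial_t+\partial_r)(r^\kappa w)=O(t^{-2})$, again with all derivatives. Both limits follow, and \eqref{lindecay} gives the decay of $w^\infty$.

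Suppose that $w^\infty\equiv0$. The $L^2$ norm of $\nabla\partial w(t)$ over $\{\sigma\ge-M\}$ then tends to zero, while its norm over $\{\sigma\le-M\}$ is $O(1/M)$ by the second inequality in \eqref{KS}. Thus $\n{\nabla\partial w(t)}_{L^2}\to0$. On the Fourier side, $\mathcal E:=|\hat w_t|^2+|\xi|^2|\hat w|^2$ satisfies $|\partial_t\mathcal E|\le|q|\,|\xi|^{-1}\mathcal E$. Hence
\[
\n{\nabla\partial w(t)}_{L^2}^2\gtrsim\int|\xi|^2\exp\big(-\n q_{L^1(0,\infty)}/|\xi|\big)\,\mathcal E(0,\xi)\dd\xi,
\]
and the data of $w$ vanish.
\end{proof}

\begin{lemma}\label{lem:F}
Let $\psi_L:=-m^{-1/2}\int_0^tm(s)\theta(s,x)\dd s$. Then $v=m^{-1/2}\nabla\psi_L$ for $r\ge1$, and
\begin{equation}\label{Fprop}
r^\kappa m^{1/2}\theta\to F,\qquad r^\kappa\partial\psi_L\to(-1,\omega)F,\qquad |\partial_\sigma^j\Omega^\alpha F|\lesssim\jap\sigma^{-j-1/2}\quad\text{for all }j,\alpha.
\end{equation}
Moreover $F=0$ for $\sigma\ge1$. If $\rho_0$ and $\nabla\cdot u_0$ are not both zero, then $0<\tau_*<\infty$.
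\end{lemma}

\begin{proof}
From \eqref{linear} we get $(mv)_t=-m\nabla\theta$, which gives the formula for $v$. We also get $(\Box+q_-)(m^{1/2}\theta)=0$, so $F=(m^{1/2}\theta)^\infty$ by Lemma \ref{lem:rad}. For $\sigma\ge-M$ and large $t$,
\[
r^\kappa\psi_L(t,x)=-\int_0^{M+1}\Big(\frac{m(t-s)}{m(t)}\Big)^{1/2}(r^\kappa m^{1/2}\theta)(t-s,x)\dd s\to-\int_\sigma^\infty F(s,\omega)\dd s.
\]
Together with $\partial_t\psi_L=-m^{1/2}\theta-\frac d2\psi_L$, this proves the second limit.

Let $w_0$ solve $(\Box+q_+)w_0=0$ with data $(0,-\rho_0)$, and for $1\le j\le n$ let $w_j$ solve $(\Box+q_-)w_j=0$ with data $(0,-u_0^j)$. Then
\[
m^{1/2}\theta=-\big(\partial_t+\tfrac d2\big)w_0+\sum_{j=1}^n\partial_jw_j.
\]
Indeed, by \eqref{factor} both sides are annihilated by $\Box+q_-$; at $t=0$ both equal $\rho_0$, and their images under $\partial_t-\frac d2$ both equal $-\nabla\cdot u_0$. It follows that $F=\partial_\sigma w_0^\infty+\sum_j\omega_j\partial_\sigma w_j^\infty$, which gives the decay of $F$, and in particular $\tau_*>0$.

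If $\rho_0$ and $\nabla\cdot u_0$ are not both zero, then $F\not\equiv0$ by Lemma \ref{lem:rad}. Since $F\to0$ as $\sigma\to\pm\infty$, the derivative $\partial_\sigma F$ is negative somewhere, so $\tau_*<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{The solution near the front}

We call $(y_0,a,\tau_1)$ \emph{admissible} if $a,\tau_1>0$, $y_0+a\tau_1<1$ and
\[
1+\beta\tau_1\partial_\sigma F>0\quad\text{on }[y_0,\infty)\times\Sp.
\]
In that case $X(\tau,y,\omega):=y+\beta\tau F(y,\omega)$ satisfies $X_y\gtrsim1$ for $0\le\tau\le\tau_1$ and $y\ge y_0$. The formula $U(\tau,X(\tau,y,\omega),\omega):=F(y,\omega)$ then defines a smooth solution of
\[
U_\tau+\beta UU_\sigma=0,\qquad U|_{\tau=0}=F,
\]
in the region $\sigma\ge X(\tau,y_0,\omega)$. We cut off this region by the surface $\Sigma(\tau,\omega):=X(\tau,y_0+a\tau,\omega)<1$, which moves faster than the characteristics:
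\begin{equation}\label{faster}
\Sigma_\tau-\beta U(\tau,\Sigma,\omega)=aX_y\gtrsim1.
\end{equation}
For large $t$ with $\e\Lambda(t)\le\tau_1$, put
\[
\Theta:=r-t-\Sigma(\e\Lambda(t),\omega),\qquad D_t:=\{\Theta(t,\cdot)\ge0\},\qquad \widetilde U(t,x):=U(\e\Lambda(t),r-t,\omega).
\]

\begin{proposition}\label{prop:ext}
Let $(y_0,a,\tau_1)$ be admissible and let $\delta>0$. There are $t_0,\e_0>0$ such that
\[
\big|\nu^{-1}(\rho-1,u)-(1,\omega)\widetilde U\big|+\big|\e^{-1}r^\kappa\partial\psi-(-1,\omega)\widetilde U\big|\le\delta\quad\text{in }D_t
\]
whenever $\e\le\e_0$, $t_0\le t<T_\e$ and $\e\Lambda(t)\le\tau_1$.
\end{proposition}

\begin{proof}
Fix $M\ge1$ with $\Sigma\ge-M$, and put $t_*:=2M+4$. For $t\ge t_*$ we have $r\ge t/2+2$ in $D_t$. Define $E$ and $B$ by \eqref{EB} with $Y=\Gamma$.

By \eqref{shorttime} and Lemma \ref{lem:F}, there is a constant $K_0$ with this property: for each $t_0\ge t_*+M$, and for $\e$ small depending on $t_0$, we have $E\le K_0\e$ on $[t_*,t_0]$. Let $K>K_0$ be a constant to be chosen. We argue by continuity. Assume that $t_0\le T<T_\e$, $\e\Lambda(T)\le\tau_1$, and
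\begin{equation}\label{boot}
E(t)\le K\e,\qquad |u|\le\tfrac12\ \text{ in }D_t,\qquad\text{for }t_*\le t\le T.
\end{equation}
In this proof, $o(1)$ is a quantity that tends to zero when first $\e\to0$ and then $t_0\to\infty$, with $K$ fixed, uniformly in $T$, $t\in[t_0,T]$ and $x\in D_t$.

\medskip\noindent
\emph{Step 1: the flow is irrotational in $D_t$.}
We have $|\nabla_\omega\Sigma|\lesssim\tau$, so \eqref{weights} gives
\begin{equation}\label{gradTheta}
\nabla\Theta=\omega+O(\e),\qquad |\nabla\Theta|=\big(1+r^{-2}|\nabla_\omega\Sigma|^2\big)^{1/2}=1+O(\e^2/t)=1+O(\e\nu).
\end{equation}
Hence $\dot\Theta\le-\frac12+O(\e)<0$ in $D_t$. A particle path followed backward from a point of $D_t$ therefore stays in these domains down to time $t_*$. For small $\e$, the vorticity at time $t_*$ is supported in $\{r\le2\}$, by \eqref{shorttime}, and this ball does not meet $D_{t_*}$. So $\curl u=0$ in $D_t$ for $t_*\le t\le T$, and \eqref{bernoulli} and \eqref{wave} hold there.

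\medskip\noindent
\emph{Step 2: Burgers' equation.}
The sets $Q_t:=\{(\sigma,\omega):\Sigma(\e\Lambda(t),\omega)\le\sigma\le2\}$ belong to a smooth family of compact manifolds with boundary, indexed by $\tau\in[0,\tau_1]$. Sobolev and interpolation inequalities hold on them with uniform constants. Let $W:=\e^{-1}r^\kappa\psi$. By \eqref{boot}, \eqref{poincare} and the embedding $H^6\subset C^4$, the functions $W$, $W_t$ and $W_r$ are $O_K(1)$ in $C^4(Q_t)$. Here time derivatives are taken at fixed $x$. Since $\nu$ and $d$ are $O(t^{-1})$, we get
\begin{equation}\label{uh}
u=\nu\big(W_r\,\omega+O_K(t^{-1})\big),\qquad h=-\nu\big(W_t+O_K(t^{-1})\big).
\end{equation}
In particular $|u|\le\frac14$ for small $\e$. From \eqref{polar} and \eqref{wave},
\begin{equation}\label{Weq}
W_{tt}-W_{rr}=-\nu\big((\gamma-1)W_tW_{rr}+2W_rW_{tr}\big)+O_K(t^{-2}).
\end{equation}

The right-hand side of \eqref{Weq} is $O_K(t^{-1})$. Let $t\ge t_0$ and $r\omega\in D_t$. The segment $s\mapsto(t-s,(r+s)\omega)$, $0\le s\le M$, stays in our region, since $\Theta$ increases along it, and it ends in $\{\sigma\ge1\}$. Integrating \eqref{Weq} along this segment gives $W_t+W_r=O_K(t^{-1})$. By interpolation with the $C^2$ bound, $\partial_r(W_t+W_r)=O_K(t^{-1/2})$. Hence \eqref{Weq} shows that $V:=\frac12(W_r-W_t)$ satisfies
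\[
V_t+V_r+\beta\nu VV_r=O_K(t^{-3/2}),\qquad t_0\le t\le T.
\]
The function $\widetilde U$ solves the same equation with no error term. Therefore
\[
\big(\partial_t+(1+\beta\nu\widetilde U)\partial_r\big)(V-\widetilde U)=-\beta\nu V_r\,(V-\widetilde U)+O_K(t^{-3/2}).
\]
The integral curves of the field on the left are $\sigma=X(\e\Lambda(t),y,\omega)$, with $y$ and $\omega$ fixed. Such a curve lies in $D_t$ exactly when $y\ge y_0+a\e\Lambda(t)$, so it remains in the region when followed backward. At $t=t_0$ we have $V-\widetilde U=o(1)$, by \eqref{shorttime} and \eqref{Fprop}. Since $\int_{t_0}^T\nu\dd t\le\tau_1$, Gronwall's lemma gives $V-\widetilde U=o(1)$ throughout. With \eqref{uh} and $\rho-1=h+O(h^2)$, this yields
\begin{equation}\label{close}
\e^{-1}r^\kappa\partial\psi=(-1,\omega)\widetilde U+o(1),\qquad \nu^{-1}(\rho-1,u)=(1,\omega)\widetilde U+o(1).
\end{equation}

\medskip\noindent
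\emph{Step 3: improvement of \eqref{boot}.}
The first error in \eqref{close} is $O_K(1)$ in $C^4(Q_t)$, so by interpolation it is $o(1)$ in $C^3(Q_t)$. Thus, for $t_0$ large and $\e$ small,
\[
B(t)\le A\nu\quad\text{on }[t_0,T],
\]
where $A$ depends on $U$ and $M$ but not on $K$. Next, $c-1=\frac{\gamma-1}2\nu(\widetilde U+o(1))$. By \eqref{gradTheta}, \eqref{close} and \eqref{faster},
\[
\dot\Theta+c|\nabla\Theta|=\nu\big(-\Sigma_\tau+\beta\widetilde U+o(1)\big)\le0\quad\text{on }\partial D_t.
\]
So Lemma \ref{lem:energy} applies on $[t_0,T]$. Using \eqref{poincare} with $L=M$, and then Gronwall's lemma, we obtain
\[
E(t)\le K_1\e,\qquad K_1:=C_0K_0\exp\Big(C_0A\tau_1+C_0(1+M)\int_0^\infty\bar q\dd s\Big).
\]
The constant $K_1$ does not depend on $K$ or $t_0$. We choose $K=2\max\{K_0,K_1\}$, then $t_0$ large, then $\e_0$ small. Both bounds in \eqref{boot} are strictly improved, so they persist as long as $T<T_\e$ and $\e\Lambda(T)\le\tau_1$. The proposition follows from \eqref{close}.
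\end{proof}

\subsection{The test function}

Fix $b\in\R$ and $\tau_1>0$. Let $\eta\in C^\infty(\Sp)$ and $\zeta\in C_0^\infty(\R)$ be nonnegative, each with integral one. Let $H$ and $\chi$ be the primitives of $\zeta$ and $H$, respectively, that vanish near $-\infty$. For large $t$ define
\[
I(t):=\frac1{2\e}\int m^{1/2}r^{-\kappa}\,\eta(\omega)\,H\big(\sigma-b\e\Lambda(t)\big)\,(\rho-1+\rho u\cdot\omega)\dd x.
\]
The following estimate requires no pointwise control of the solution.

\begin{proposition}\label{prop:HL}
There are $C,\e_0>0$ such that
\[
I(t_1)\ge I(t_0)-\frac{b^2\tau_1}{2\beta}-C\big(t_0^{-1/2}+\e\big)
\]
whenever $\e\le\e_0$, $C\le t_0\le t_1<T_\e$ and $\e\Lambda(t_1)\le\tau_1$.
\end{proposition}

\begin{proof}
In this proof $\chi$, $H$ and $\zeta$ are evaluated at $\sigma-b\e\Lambda(t)$. Choose $M\ge1$ so that this $\zeta$ is supported in $\{|\sigma|<M\}$ whenever $\e\Lambda(t)\le\tau_1$, and let $t\ge2M$. Put
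\[
g:=m^{1/2}r^{-\kappa},\qquad \ell:=\frac{b\nu}\beta,\qquad \Phi:=g\eta\chi,\qquad \Psi:=-2\ell g\eta H,
\]
and
\[
\mathcal F(t):=\int\Big((\rho-1)\big(d(t)\Phi-\Phi_t+\Psi\big)+\rho u\cdot\nabla\Phi\Big)\dd x.
\]
We use \eqref{main}, the identity $p-\frac1\gamma=\rho-1+R(\rho-1)$ and \eqref{factor}. Integration by parts gives
\begin{multline}\label{Fprime}
\mathcal F'=\int\Big((\rho-1)\big[\Psi_t-m^{1/2}(\Box+q_-)(m^{-1/2}\Phi)\big]+\rho u\cdot\nabla\Psi\\
+\rho\nabla^2\Phi(u,u)+R(\rho-1)\Delta\Phi\Big)\dd x.
\end{multline}
All integrands are supported in the shell $|\sigma|\le M$. There, by \eqref{polar} and \eqref{weights},
\[
m^{1/2}(\Box+q_-)(m^{-1/2}\Phi)=g\big(2\beta\ell\,\eta\zeta+O(t^{-2})\big),
\]
and
\begin{align*}
\Psi_t&=g\big(2\ell\,\eta\zeta+O(t^{-2})\big),&
\nabla\Psi&=g\big(-2\ell\,\eta\zeta\,\omega+O(t^{-2})\big),\\
\Delta\Phi&=g\big(\eta\zeta+O(t^{-2})\big),&
\nabla^2\Phi&=g\big(\eta\zeta\,\omega\otimes\omega+O(t^{-1})\big),\\
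d(t)\Phi-\Phi_t+\Psi&=g\big(\eta H+O(t^{-1})\big),&
\nabla\Phi&=g\big(\eta H\,\omega+O(t^{-1})\big).
\end{align*}
The shell has volume $O(t^{2\kappa})$, and $|z|\lesssim R(z)^{1/2}+R(z)$. So \eqref{energy} and the Cauchy--Schwarz inequality imply
\[
\int_{|\sigma|\le M}\big(|\rho-1|+\rho|u|+R(\rho-1)\big)\dd x\lesssim\e t^\kappa.
\]
Since $m\lesssim t$ and $2\beta-2=\gamma-1$, we conclude that
\begin{gather}
\mathcal F=2\e I+O(\e t^{-1/2}),\label{FI}\\
\mathcal F'=\int g\eta\zeta\,\mathcal Q\dd x+O(\e t^{-3/2})+O\Big(m^{1/2}t^{-\kappa-1}\int\rho|u|^2\dd x\Big),\label{FQ}
\end{gather}
where
\[
\mathcal Q:=\rho(u\cdot\omega)^2-2\ell\rho\,u\cdot\omega+R(\rho-1)-(\gamma-1)\ell(\rho-1).
\]

The weight $m^{1/2}t^{-\kappa-1}$ is $O(t^{-3/2})$ if $\lambda>1$, and $O(d(t))$ in the second alternative of \eqref{range}. In both cases, by \eqref{energy}, the time integral of the last term in \eqref{FQ} is $O(\e^2)$.

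For the main term we complete the square and use \eqref{legendre}, which applies because $\ell=O(\e)$. For all values of $\rho>0$ and $u$,
\[
\mathcal Q\ge-\ell^2+R(\rho-1)-\big((\gamma-1)\ell+\ell^2\big)(\rho-1)\ge-\beta\ell^2-C|\ell|^3.
\]
Moreover $\int g\eta\zeta\dd x=m^{1/2}\int r^\kappa\zeta\dd r=\e\nu^{-1}(1+O(t^{-1}))$. Hence
\[
\int g\eta\zeta\,\mathcal Q\dd x\ge-\frac{b^2}{\beta}\,\e\nu-C\e t^{-2}.
\]
It remains to integrate \eqref{FQ} over $[t_0,t_1]$, to use $\int_{t_0}^{t_1}\nu\dd t\le\tau_1$ and \eqref{FI}, and to divide by $2\e$.
\end{proof}

\subsection{The contradiction}

We know from Lemma \ref{lem:F} that $0<\tau_*<\infty$. Suppose that there are $\tau'>\tau_*$ and a sequence $\e\to0$ along which $\e\Lambda(T_\e)>\tau'$. The value $T_\e=\infty$ is allowed.

We first select a characteristic. The function
\[
k(y):=\max\{-\partial_\sigma F(\sigma,\omega):\sigma\ge y,\ \omega\in\Sp\}
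\]
is nonincreasing, and it is Lipschitz by \eqref{Fprop}. It vanishes for $y\ge1$ and tends to $1/(\beta\tau_*)$ as $y\to-\infty$. It is thus not constant on the interval $\{k>1/(\beta\tau')\}$, and so this interval contains a point $y_0<1$ at which $k'(y_0)$ exists and is negative.

The maximum defining $k(y_0)$ is attained at some point $(y_0,\omega_0)$; if it were attained at some $\sigma>y_0$, then $k$ would be constant on $[y_0,\sigma]$. Put $f:=F(\cdot,\omega_0)$ and $\tau_0:=1/(\beta k(y_0))<\tau'$. We have $-f'\le k$ everywhere, with equality at $y_0$. Consequently
\begin{equation}\label{choice}
f'(y_0)=-\frac1{\beta\tau_0},\qquad f''(y_0)=-k'(y_0)>0.
\end{equation}

Now take any $\tau_1\in(0,\tau_0)$, $y_1\in(y_0,1)$ and $y\in\R$. Choose $a>0$ with $y_0+a\tau_1<y_1$. Then $(y_0,a,\tau_1)$ is admissible. Set
\[
\sigma_1:=X(\tau_1,y_1,\omega_0)=y_1+\beta\tau_1f(y_1),\qquad b:=\frac{\sigma_1-y}{\tau_1}.
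\]
Since $\sigma_1>\Sigma(\tau_1,\omega_0)$, the function $\eta(\omega)H(\sigma-b\tau_1)$ is supported in $\{\sigma>\Sigma(\tau_1,\omega)\}$ whenever $\eta$ and $\zeta$ are supported close enough to $\omega_0$ and $y$, respectively. Fix such $\eta$ and $\zeta$.

Define $t_1$ by $\e\Lambda(t_1)=\tau_1$. Along our sequence, $t_1<T_\e$ and $t_1\to\infty$. Because $\e^{-1}m^{1/2}r^{-\kappa}\dd x=\nu^{-1}(r/(1+t))^\kappa\dd\sigma\dd\omega$, Proposition \ref{prop:ext} gives
\[
\lim_{\e\to0}I(t_1)=\iint\eta(\omega)H(\sigma-b\tau_1)\,U(\tau_1,\sigma,\omega)\dd\sigma\dd\omega.
\]
On the other hand, \eqref{shorttime} and Lemma \ref{lem:F} give
\[
\lim_{t_0\to\infty}\lim_{\e\to0}I(t_0)=\iint\eta(\omega)H(\sigma)F(\sigma,\omega)\dd\sigma\dd\omega.
\]
We insert these limits in Proposition \ref{prop:HL}. Only afterwards do we let $\eta$ and $\zeta$ concentrate at $\omega_0$ and $y$. The result is the Hopf--Lax inequality
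\begin{equation}\label{HL}
\int_{\sigma_1}^\infty U(\tau_1,\sigma,\omega_0)\dd\sigma\ge\int_y^\infty f(s)\dd s-\frac{(\sigma_1-y)^2}{2\beta\tau_1}.
\end{equation}

By the substitution $\sigma=s+\beta\tau_1f(s)$, the left-hand side equals $\int_{y_1}^\infty f\dd s-\frac12\beta\tau_1f(y_1)^2$. After expanding the square, \eqref{HL} becomes
\[
\int_{y_1}^y\big(f(s)-f(y_1)\big)\dd s+\frac{(y-y_1)^2}{2\beta\tau_1}\ge0.
\]
Let $\tau_1\to\tau_0$ and $y_1\to y_0$. By \eqref{choice},
\[
\int_{y_0}^y\big(f(s)-f(y_0)-f'(y_0)(s-y_0)\big)\dd s\ge0\qquad\text{for every }y\in\R.
\]
But this integral equals $\frac16f''(y_0)(y-y_0)^3+O(|y-y_0|^4)$, which is negative for $y$ slightly less than $y_0$. This contradiction proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

A compactly supported field with zero curl and zero divergence vanishes, so Theorem \ref{thm1} applies. It is enough to fix $\tau_1\in(0,\tau_*)$ and to show that $\e\Lambda(T_\e)>\tau_1$ for small $\e$. The explicit limits then follow from the behavior of $\Lambda$ at infinity, since $m(\infty)=e^{\mu/(\lambda-1)}$ for $\lambda>1$ and $m=(1+t)^\mu$ for $\lambda=1$.

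\subsection{Estimate for the profile}

We now have $X_y\ge1-\tau_1/\tau_*$ for all $y$, so $U$ is smooth on $[0,\tau_1]\times\R\times\Sp$. In the variables $(\tau,y,\omega)$, the fields $\partial_\tau$, $\partial_\sigma$, $\sigma\partial_\sigma$ and $\Omega$ become
\[
\partial_\tau-\frac{\beta F}{X_y}\partial_y,\qquad \frac1{X_y}\partial_y,\qquad \frac{y+\beta\tau F}{X_y}\partial_y,\qquad \Omega-\frac{\beta\tau\,\Omega F}{X_y}\partial_y.
\]
By \eqref{Fprop}, $U$ and all its iterated derivatives along these fields are therefore bounded.

In the region $t\ge1$, $t/2\le r\le t+2$, use the coordinates $(s,\sigma,\omega)$ with $s=\log t$. Then
\begin{gather*}
\partial_t=t^{-1}\partial_s-\partial_\sigma,\qquad \nabla=\omega\partial_\sigma+r^{-1}\nabla_\omega,\qquad t\partial_t+r\partial_r=\partial_s+\sigma\partial_\sigma,\\
t\nabla+x\partial_t=\frac rt\,\omega\,\partial_s-\omega\,\sigma\partial_\sigma+\frac tr\nabla_\omega.
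\end{gather*}
So each $Z$ is a combination of $\partial_s,\partial_\sigma,\sigma\partial_\sigma,\Omega$ whose coefficients are polynomials in $\omega$, $1/t$, $r/t$ and $t/r$. Such polynomials are bounded, and these fields map them to polynomials of the same kind. By \eqref{weights}, all $s$-derivatives of $\e\Lambda$ are bounded while $\e\Lambda\le\tau_1$. Hence
\begin{equation}\label{profile}
\big|Z^\alpha\big((-1,\omega)\widetilde U\big)\big|+t^\kappa|Z^\alpha r^{-\kappa}|\lesssim1
\qquad\text{if }t\ge1,\ \ \tfrac t2\le r\le t+2,\ \ \e\Lambda(t)\le\tau_1.
\end{equation}

\subsection{The continuity argument}

The flow is irrotational everywhere. Define $E$ and $B$ by \eqref{EB} with $D_t=\R^n$ and $Y=Z$. Then $E(0)\lesssim\e$. Let $K\ge1$ be a large constant to be chosen, and assume that
\[
E\le K\e\quad\text{on }[0,T],\qquad\text{where }T<T_\e\text{ and }\e\Lambda(T)\le\tau_1.
\]
Below, $\e$ is small depending on $K$. By \eqref{KS},
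\begin{equation}\label{pointwise}
|\partial Z^\alpha\psi|\lesssim K\e(1+t)^{-\kappa}\jap\sigma^{-1/2},\qquad|\alpha|\le4,
\end{equation}
and in particular $B\lesssim K\e$.

For $|\alpha|\le6$, write $Z^\alpha\cN=f_\alpha+\nabla\cdot g_\alpha$ with $g_\alpha^j:=G^{ij}\partial_iZ^\alpha\psi$. By \eqref{leibniz}, $|f_\alpha|+|g_\alpha|\lesssim m^{-1/2}|\psi|_3|\psi|_6$. The $L^1$ and $L^2$ norms of $f_\alpha$ and $g_\alpha$ are thus at most $CK^2\e^2m^{-1/2}\le\e m^{-1/2}$. So Lemma \ref{lem:low} applies to $\psi$ with $N=6$ and $\delta=C\e$. Combining it with Lemma \ref{lem:energy} and Gronwall's lemma, we find
\begin{equation}\label{globalE}
E(t)\le C_1\e\exp\Big(C_1\int_0^TB\dd t'\Big),\qquad 0\le t\le T,
\end{equation}
where $C_1$ does not depend on $K$.

We claim that there are a constant $A$ independent of $K$, and a time $t_K$ independent of $\e$, such that
\begin{equation}\label{claim}
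B(t)\le A\nu\qquad\text{for }t_K\le t\le T.
\end{equation}
Put $M:=K^2$. By \eqref{pointwise}, the region $\sigma\le-M$ contributes at most $C\nu$ to $B$. In the strip $-M\le\sigma\le2$, for $t\ge2M$, consider
\[
\Xi:=\e^{-1}r^\kappa\partial\psi-(-1,\omega)\widetilde U.
\]
In terms of the original variables, $\partial_\sigma=\partial_r$ and $\partial_s=(t\partial_t+r\partial_r)-\sigma\partial_r$. So \eqref{pointwise} and \eqref{profile} bound the derivatives of $\Xi$ in $(s,\sigma,\omega)$, up to order four, by $C_K$.

We apply Proposition \ref{prop:ext} with $a=1$ and with $y_0$ so negative that the triple is admissible and $\Sigma\le-M$. It shows that $\Xi$ is as small as we wish in the strip, provided $t$ is large and $\e$ is small. We then interpolate on the boxes $[\log t-1,\log t]\times[-M,2]\times\Sp$. For a suitable $t_K$ and small $\e$, we obtain $\sum_{|\alpha|\le3}|Z^\alpha\Xi|\le1$ in the strip for $t_K\le t\le T$. Since the constant in \eqref{profile} does not depend on $M$, this proves \eqref{claim}.

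It follows that $\int_0^TB\dd t\le CK\e t_K+A\tau_1\le1+A\tau_1$ for small $\e$. This holds also when $T<t_K$. With the choice $K:=2C_1\exp(C_1(1+A\tau_1))$, the inequality \eqref{globalE} gives $E\le K\e/2$ on $[0,T]$. By continuity, $E(t)\le K\e$ for all $t<T_\e$ with $\e\Lambda(t)\le\tau_1$. At these times $(\rho-1,u)$ is $O_K(\e)$ in $C^1$, by \eqref{pointwise} and \eqref{bernoulli}. The continuation criterion now rules out $\e\Lambda(T_\e)\le\tau_1$. \qed

\section{Proof of Theorem \ref{thm3}}

Here we use the test function $\varphi$ of Yordanov and Zhang \cite{YZ}, as in \cite{LS}. The additional observation is that the positivity missing from the data is generated by the nonlinearity, at order $\e^2$.

We have $\Delta\varphi=\varphi$ and $\varphi\approx\jap r^{-\kappa}e^r$. The Hessian $\nabla^2\varphi(u,u)=\int_{\Sp}(u\cdot\xi)^2e^{x\cdot\xi}\dd\xi$ is positive definite, and $(u\cdot\nabla\varphi)^2\le\varphi\,\nabla^2\varphi(u,u)$. Let $f(t):=\int(\rho-1)\varphi\dd x$. Then $f'=\int\rho u\cdot\nabla\varphi\dd x$ and
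\[
f''+d(t)f'-f=S:=\int\big(\rho\nabla^2\varphi(u,u)+R(\rho-1)\varphi\big)\dd x\ge0,\qquad f(0)=f'(0)=0.
\]
Thus $mf'=\int_0^tm(f+S)\dd s$, and iteration shows that $f,f'\ge0$. For the present data, \eqref{linear} has the solution $\theta=0$, $v=u_0/m$. By \eqref{shorttime}, $S\gtrsim\e^2$ on $[0,1]$, whence $f'(1)\gtrsim\e^2$.

Let $\mathcal V:=\int_{r\le1+t}\varphi\dd x\approx(1+t)^\kappa e^t$. From $z\le1+CR(z)$ and \eqref{energy} we get $f\lesssim\mathcal V$. The inequalities of Jensen and Cauchy--Schwarz give
\[
S\ge\mathcal V\,R(f/\mathcal V)\gtrsim f^2/\mathcal V,\qquad (f')^2\le(\mathcal V+f)S\lesssim\mathcal VS.
\]
Therefore $J:=e^{-t}m^{1/2}\big(f'+(1+\frac d2)f\big)$ satisfies $J(1)\gtrsim\e^2$ and
\[
J'=e^{-t}m^{1/2}(S-q_-f)\ge C^{-1}\Lambda'J^2-|q_-|J.
\]
As $q_-$ is integrable, $\widetilde J:=J\exp\int_1^t|q_-|\dd s$ satisfies $\widetilde J'\gtrsim\Lambda'\widetilde J^{\,2}$. Integrating $(-1/\widetilde J)'$, we obtain $\Lambda(t)-\Lambda(1)\lesssim1/J(1)\lesssim\e^{-2}$ for $1\le t<T_\e$. This is the stated bound. The last assertion follows from it and from Theorem \ref{thm1}. \qed

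\appendix
\section{Proof of Lemma \ref{lem:low}}\label{app}

If $\lambda>1$, the lemma follows from \eqref{poincare} with $L=t$, and $\eta_0=\lambda-1$. Assume then that $n=2$, $\lambda=1$ and $0<\mu\le1$. In this case
\[
|q|\le\Big(\frac\mu2+\frac{\mu^2}4\Big)(1+t)^{-2}\le\frac34(1+t)^{-2}.
\]

Let $z$ solve $(\Box+q)z=\mathsf f+\nabla\cdot\mathsf g$ with data supported in the unit ball, and put $\varpi(t,\xi):=\min\{1+t,|\xi|^{-1}\}$. Duhamel's formula for $\Box$ gives
\[
\frac{|\hat z(t)|}{\varpi(t)}\le\jap\xi|\hat z(0)|+|\hat z_t(0)|+\int_0^t\Big(|\hat{\mathsf f}|+|\xi||\hat{\mathsf g}|+\frac3{4(1+s)}\,\frac{|\hat z(s)|}{\varpi(s)}\Big)\dd s.
\]
We apply Gronwall's lemma, multiply by $\varpi(t)$ and take the $L^2$ norm in $\xi$. Since $|\xi|\varpi\le1$ and $\int_{|\xi|\le1}\varpi^2\dd\xi\lesssim\log(2+t)$, we obtain
\begin{multline}\label{L2}
\frac{\n{z(t)}_{L^2}}{\log(2+t)}\lesssim(1+t)^{3/4}\big(\n{z(0)}_{L^2}+\n{z_t(0)}_{L^2}\big)\\
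+\int_0^t\Big(\frac{1+t}{1+s}\Big)^{3/4}\big(\n{\mathsf f}_{L^1}+\n{\mathsf f}_{L^2}+\n{\mathsf g}_{L^2}\big)\dd s.
\end{multline}

Fix $p_0\in(\frac34,1)$ with $p_0\ge1-\frac\mu2$, so that $m(s)^{-1/2}\le(1+s)^{p_0-1}$. We show by induction on $|\alpha|\le N$ that
\begin{equation}\label{induction}
\n{Z^\alpha w(t)}_{L^2}\lesssim\delta(1+t)^{p_0}\log^{|\alpha|+1}(2+t).
\end{equation}
Apply \eqref{L2} to $z=Z^\alpha w$, using \eqref{commuted}. The terms $O(\bar q)Z^{\alpha'}w$ have $|\alpha'|<|\alpha|$ and are supported in a disc of radius $1+s$. Their $L^1$ and $L^2$ norms are thus $O\big((1+s)^{-1}\n{Z^{\alpha'}w}_{L^2}\big)$. By the induction hypothesis and the assumption on $f$, the sum of norms under the integral in \eqref{L2} is $O\big(\delta(1+s)^{p_0-1}\log^{|\alpha|}(2+s)\big)$. Since $p_0>\frac34$, integration gives \eqref{induction}.

Multiplying \eqref{induction} by $\bar q=\mu(1+t)^{-2}$ proves the lemma with $\eta_0=(1-p_0)/2$. \qed

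\end{document}
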